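\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}

\begin{document}

\title[Exhaustion of the $p$-Bergman kernel]{On the exhaustion problem for the $p$-Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Zhang asked whether the $p$-Bergman kernel $K_p(z)$ of a bounded pseudoconvex domain with $C^2$-boundary in $\C^n$ is an exhaustion function for all $p>2$. We show that it is one for $p\le 2(n+1)/(n-1)$, and that this range is the best possible for every $n\ge3$. In these dimensions we also find the optimal growth exponent. For $C^\infty$-boundary the answer depends on the dimension. In $\C^2$, the kernels $K_p$ and $K_2$ agree up to an arbitrarily small power of the boundary distance, with no finite type assumption. On the other hand, exhaustion can fail for large $p$ if $n\ge3$, or if $n=2$ and the boundary has any prescribed finite smoothness. The same method gives a smoothly bounded pseudoconvex domain in $\C^2$ which is not Carath\'eodory complete.
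\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The blow-up of the Bergman kernel at the boundary of a pseudoconvex domain is a quantitative form of the solution of the Levi problem, and Hilbert space methods have made it very precise. Much less is known when $L^2$ is replaced by $L^p$ with $p>2$.

Let $\Omega\subset\C^n$, $n\ge2$, be a bounded domain, $\delta$ its boundary distance and $A^p(\Omega)$ the space of holomorphic functions in $L^p(\Omega)$. The $p$-Bergman kernel is
$$
K_p(z):=\sup\left\{|f(z)|^p: f\in A^p(\Omega),\ \|f\|_p=1\right\}.
$$
It is an exhaustion function if it tends to infinity at $\partial\Omega$. Ning-Zhang-Zhou \cite{NZZ} proved this for $0<p<2$ on all bounded pseudoconvex domains. If moreover $\partial\Omega$ is $C^2$, then $K_2\gtrsim\delta^{-2}$ by the theorem of Ohsawa-Takegoshi \cite{OT}. Exhaustion for all $p$ is known on strictly pseudoconvex domains and on simply-connected uniformly squeezing domains \cite{DWZZ}. It also holds whenever all boundary points are peak points, e.g., on pseudoconvex domains of finite type in $\C^2$ \cite{BF}. For a general pseudoconvex domain with $C^2$-boundary, Chen-Zhang \cite{CZ} obtained exhaustion for $2\le p<2+\frac2n$, and they posed the problem of whether it holds for every $p>2$.

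In this paper we solve that problem. Set
$$
p_n:=\frac{2(n+1)}{n-1}=2+\frac4{n-1},\qquad e_n(p):=n+1-\frac{(n-1)p}2,
$$
so that $e_n(2)=2$ and $e_n(p_n)=0$. Our first result is the following

\begin{theorem}\label{th:lower}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^2$-boundary. Near $\partial\Omega$ we have
$$
K_p(z)\gtrsim\left\{
\begin{array}{ll}
\delta(z)^{-e_n(p)} & \text{for\ \ } 2\le p<p_n,\\[2pt]
|\log\delta(z)|^{p/2} & \text{for\ \ } p=p_n.
\end{array}\right.
$$
In particular, $K_p$ is an exhaustion function for $2\le p\le p_n$.
\end{theorem}

For $p<2+\frac2n$, the estimate of \cite{CZ} gives the same power of $\delta$ with a logarithmic loss. It turns out that neither $p_n$ nor $e_n(p)$ can be improved when $n\ge3$. All our examples meet the last coordinate axis transversally along the unit disc, and we write $\zeta_r:=(0,\dots,0,r)$ for $0\le r<1$.

\begin{theorem}\label{th:sharp}
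For every $n\ge3$ there is a bounded pseudoconvex domain with $C^2$-boundary in $\C^n$ with the following properties:
\begin{enumerate}
\item[$(1)$] $\sup_rK_p(\zeta_r)<\infty$ for every $p>p_n$.
\item[$(2)$] $K_p(\zeta_r)\le C_{p,\varepsilon}\,\delta(\zeta_r)^{-e_n(p)-\varepsilon}$ for $2\le p\le p_n$ and $\varepsilon>0$.
\end{enumerate}
On this domain $K_p$ is an exhaustion function if and only if $p\le p_n$.
\end{theorem}

It is natural to ask what happens when the boundary is smoother. In dimension two we get an affirmative answer in a strong form.

\begin{theorem}\label{th:C2}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex domain with $C^\infty$-boundary. For $2\le p<\infty$ and $\varepsilon>0$ there is a constant $C>0$ such that
$$
C^{-1}\delta(z)^{\varepsilon}\le K_p(z)/K_2(z)\le C\delta(z)^{-\varepsilon},\qquad z\in\Omega.
$$
In particular, $K_p\gtrsim\delta^{-2+\varepsilon}$, and $K_p$ is an exhaustion function for every $p<\infty$.
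\end{theorem}

Both the dimension and the infinite smoothness are essential here. Recall that the $p$-Bergman metric and the Carath\'eodory metric are given by
\begin{eqnarray*}
B_p(z;X)&:=&K_p(z)^{-\frac1p}\sup\left\{|Xf(z)|:f\in A^p(\Omega),\ f(z)=0,\ \|f\|_p=1\right\},\\
C(z;X)&:=&\sup\left\{|Xf(z)|:f\in A^\infty(\Omega),\ f(z)=0,\ \|f\|_\infty=1\right\}.
\end{eqnarray*}

\begin{theorem}\label{th:fail}
Let $n\ge2$ and $l\in\{2,3,\dots,\infty\}$, with $(n,l)\ne(2,\infty)$. There is a bounded pseudoconvex domain with $C^l$-boundary in $\C^n$ such that for all sufficiently large $p$, the kernel $K_p$ is bounded on the radius $\{\zeta_r\}$ and this radius has finite length with respect to $B_p$.
\end{theorem}

In the remaining case $(n,l)=(2,\infty)$ a failure occurs at $p=\infty$.

\begin{theorem}\label{th:Car}
There is a bounded pseudoconvex domain with $C^\infty$-boundary in $\C^2$, strictly pseudoconvex except along a circle, in which the radius $\{\zeta_r\}$ has finite length with respect to $C(z;X)$. In particular, its Carath\'eodory distance is not complete.
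\end{theorem}

\begin{remark}
Whether smoothly bounded pseudoconvex domains are Carath\'eodory complete is a well-known question. Edigarian \cite{Ed1} recently found a counterexample in $\C^3$, which is even Kobayashi incomplete. As far as we know, the case of $\C^2$ was open.
\end{remark}

Let us describe the proofs. The exponent $p_n$ is the one for which holomorphic functions in the Sobolev space $W^1$ lie in $L^p$. To prove Theorem \ref{th:lower} we build local functions with Sobolev bounds, and make them global by the Koszul complex and the Sobolev estimates of Harrington \cite{Har} (see also \cite{CH}).

For Theorem \ref{th:C2} one has to prevent an $L^2$-extremal function at a flat point from concentrating at points where the boundary is more curved. We do this by the method of Berndtsson-Charpentier \cite{BC}, with a weight assembled from Catlin's local models \cite{Catlin}. Kohn's weighted estimates \cite{Kohn} then carry the bound up to the boundary.

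The counterexamples are Hartogs domains $\{|w|<e^{-\varphi(z)}\}$. The idea that many small logarithmic masses in $\varphi$ force holomorphic functions to be small is due to Sibony \cite{Sib75,Sib80}; see also Berndtsson \cite{Ber} and Forn\ae ss-Sibony \cite{FS}. To disprove an estimate for $\dbar$ it is enough to control a sparse sequence of powers of $w$. Here all powers have to be controlled at the same point, and for Theorem \ref{th:sharp} with the optimal gain. When $\varphi$ is smooth, logarithmic masses give no polynomial gain. For $n\ge3$ we replace them by triangles of complex lines, on which $\varphi$ is harmonic but has no single-valued conjugate. Curves with loops, and Liouville's theorem on large pieces of a cubic, are used for related purposes in \cite{Ed1} and \cite{Ed2} respectively.

We have not determined the critical exponent in the following two cases. By the results above it is finite and at least $p_n$.

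\begin{problem}
For which $p$ is $K_p$ an exhaustion function on all bounded pseudoconvex domains with $C^2$-boundary in $\C^2$? On all those with $C^\infty$-boundary in $\C^n$, $n\ge3$?
\end{problem}

\section{Lower bounds for $K_p(z)$}

In this section $\Omega\subset\C^n$ is a bounded pseudoconvex domain with $C^2$-boundary. Implicit constants never depend on the points or on the holomorphic functions under consideration. We write $W^s$ for the $L^2$-Sobolev space of order $s$.

\subsection{Preliminary estimates}
Each $z\in\Omega$ is the center of a polydisc (in suitable unitary coordinates) of volume $\asymp\delta(z)^{n+1}$ on which $\delta\asymp\delta(z)$. Hence
\begin{equation}\label{eq:mean}
|f(z)|^p\,\delta(z)^{n+1+\alpha}\lesssim\int_\Omega|f|^p\delta^\alpha,\qquad f\in\mathcal O(\Omega),
\end{equation}
for fixed $p>0$ and $\alpha\ge0$. Cauchy's estimates and Fubini's theorem give
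\begin{equation}\label{eq:grad}
\|\delta\nabla f\|_2\lesssim\|f\|_2,\qquad f\in\mathcal O(\Omega).
\end{equation}
For $z$ near $\partial\Omega$, let $\nu_z$ be the inner unit normal at the boundary point closest to $z$.

\begin{lemma}\label{lm:OT}
Let $z\in\Omega$ be near $\partial\Omega$.
\begin{enumerate}
\item[$(1)$] For fixed $N\ge0$ there is $g\in\mathcal O(\Omega)$ with $g(z)=1$ and $\int_\Omega|g|^2\delta^N\lesssim\delta(z)^{N+2}$.
\item[$(2)$] There is $g\in\mathcal O(\Omega)$ with $\|g\|_2^2\lesssim|\log\delta(z)|$ such that $g(z+t\nu_z)=(t+2\delta(z))^{-1}$ whenever $z+t\nu_z\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{OT}, a holomorphic function $g$ on the intersection of $\Omega$ with a complex line $L$ extends to $\Omega$ with $\int_\Omega|g|^2\delta^N\lesssim\int_{\Omega\cap L}|g|^2\delta^N$, because $-\log\delta$ is plurisubharmonic (psh). The point $z^*:=z-2\delta(z)\nu_z$ has distance $\delta(z)$ from $\Omega$. Thus $|\lambda|\ge\max\{\delta(z),\delta(\zeta)\}$ if $\zeta=z^*+\lambda\nu_z\in\Omega$, $\lambda\in\C$. It remains to extend the functions $(2\delta(z)/\lambda)^{N+2}$ and $1/\lambda$ from this line.
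\end{proof}

The next embedding is of Hardy-Littlewood type (compare \cite{Bea}).

\begin{lemma}\label{lm:embed}
Let $2<p\le p_n$ and $s:=(n+1)(\frac12-\frac1p)\in(0,1]$. Then $\|f\|_p\lesssim\|f\|_{W^s(\Omega)}$ for $f\in\mathcal O(\Omega)$.
\end{lemma}

\begin{proof}
Let $\|f\|_{W^s}=1$. We have $\int_\Omega|\nabla f|^2\delta^{2-2s}\lesssim1$. This is clear for $s=1$, and for $s<1$ it follows by integrating Cauchy's estimate
$$
|\nabla f(z)|^2\delta(z)^{2-2s}\lesssim\int_{\zeta\in B(z,\delta(z)/2)}\frac{|f(\zeta)-f(z)|^2}{|\zeta-z|^{2n+2s}}.
$$
Hence $|\nabla f|^2\lesssim\delta^{2s-n-3}$ by \eqref{eq:mean}. Since $p+(2s-n-3)(p-2)/2=2-2s$, we get
$$
\int_\Omega|\nabla f|^p\delta^p\lesssim\int_\Omega|\nabla f|^2\delta^{2-2s}\lesssim1.
$$
Hardy's inequality along the normals, together with the mean-value inequality on a fixed compact set, gives $\|f\|_p\lesssim\|\delta\nabla f\|_p+\|f\|_2\lesssim1$.
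\end{proof}

\subsection{Localization}
We shall use the following result.

\begin{theorem}[cf. \cite{Har}; for $s=1$ see also \cite{CH}, Theorem 2.2]\label{th:Har}
Let $0<s\le1$ and $1\le q\le n$. For every $\dbar$-closed $(0,q)$-form $v$ with coefficients in $W^s(\Omega)$ there is a solution of $\dbar u=v$ with $\|u\|_{W^s(\Omega)}\lesssim\|v\|_{W^s(\Omega)}$.
\end{theorem}

Singular weights are not available in this theorem. To keep the value at a point we use instead the Koszul complex, as in \cite{Hor}.

\begin{proposition}\label{prop:local}
Fix $r>0$ and $0<s\le1$. Let $z\in\Omega$, $U:=\Omega\cap B(z,r)$ and $f\in\mathcal O(U)\cap W^1(U)$. There is $F\in\mathcal O(\Omega)$ with $F(z)=f(z)$ and
$$
\|F\|_{W^s(\Omega)}\lesssim M:=\|f\|_{L^2(U)}^{1-s}\|f\|_{W^1(U)}^s.
$$
\end{proposition}

\begin{proof}
Consider forms in the variable $\zeta$ with values in the exterior algebra $\Lambda^\bullet\C^n$. Let $\iota$ be contraction with $\zeta-z$, and let $\sigma:=\overline{(\zeta-z)}/|\zeta-z|^2\in\Lambda^1$. The operators $\iota$ and $\sigma\wedge$ act only on the values. Thus $\iota^2=0$, $\iota\dbar=\dbar\iota$, and $\iota(\sigma\wedge\alpha)=\alpha$ if $\iota\alpha=0$.

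Let $\omega_0\in C_0^\infty(B(z,r))$ be a translate of a fixed cut-off function, with $\omega_0=1$ on $B(z,r/2)$, and set $\omega_q:=\sigma\wedge\dbar\omega_{q-1}$. For $q\ge1$, $\omega_q$ is a $(0,q)$-form with values in $\Lambda^q$ and with bounded derivatives, which vanishes on $B(z,r/2)$. By induction, $\iota\omega_q=\dbar\omega_{q-1}$. Extending $f\omega_q$ by zero, we have $\|f\omega_q\|_{W^s(\Omega)}\lesssim M$ by interpolation.

Set $u_{n+1}=u_{n+2}=0$, and solve successively
$$
\dbar u_q=f\omega_q-\iota u_{q+1},\qquad \|u_q\|_{W^s(\Omega)}\lesssim M,\qquad q=n,\dots,1.
$$
Theorem \ref{th:Har} applies at each step, since
$$
\dbar(f\omega_q-\iota u_{q+1})=f\iota\omega_{q+1}-\iota(f\omega_{q+1}-\iota u_{q+2})=0.
$$
The same identity with $q=0$ shows that $F:=f\omega_0-\iota u_1$ is holomorphic, and $\|F\|_{W^s}\lesssim M$.

On a small ball about $z$ we have $\dbar u_q=-\iota u_{q+1}$. So we may set $v_{n+1}=0$ and solve there $\dbar v_q=u_q+\iota v_{q+1}$ for $q=n,\dots,2$. Then $u_1+\iota v_2$ is holomorphic near $z$, and $f-F=\iota(u_1+\iota v_2)$ vanishes at $z$.
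\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
The case $p=2$ is Lemma \ref{lm:OT}/(1). Let $p>2$ and let $s$ be as in Lemma \ref{lm:embed}. Write $\nu=\nu_z$. Choose $r>0$ so small that for all $z$ near $\partial\Omega$, with $U=\Omega\cap B(z,r)$,
\begin{equation}\label{eq:translate}
\zeta+t\nu\in\Omega\quad\text{and}\quad\delta(\zeta+t\nu)\ge t/2,\qquad \zeta\in\overline U,\ 0<t\le3r.
\end{equation}

Suppose first that $p<p_n$. By Lemma \ref{lm:OT}/(1) there is $g\in A^2(\Omega)$ with $\|g\|_2=1$ and $|g(z+\delta(z)\nu)|\gtrsim\delta(z)^{-1}$. The function $f:=g(\cdot+\delta(z)\nu)$ satisfies $\|f\|_{L^2(U)}\le1$ and $\|f\|_{W^1(U)}\lesssim\delta(z)^{-1}$, by \eqref{eq:grad} and \eqref{eq:translate}. Proposition \ref{prop:local} and Lemma \ref{lm:embed} give $K_p(z)^{1/p}\gtrsim\delta(z)^{s-1}$. This is the assertion, since $p(1-s)=e_n(p)$.

Now let $p=p_n$, i.e., $s=1$. Take $g$ from Lemma \ref{lm:OT}/(2) and set
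$$
f(\zeta):=\int_0^rg(\zeta+t\nu)\,dt,\qquad\zeta\in U.
$$
Then $f(z)\asymp|\log\delta(z)|$ and $\|f\|_{L^2(U)}\lesssim\|g\|_2$. On a real line parallel to $\nu$ which meets $U$, let $\zeta_0$ be the first point of $\overline U$, and put $G(t):=|\nabla g(\zeta_0+t\nu)|$. We have $|\nabla f(\zeta_0+x\nu)|\le\int_x^{3r}G$ when $\zeta_0+x\nu\in U$. Hardy's inequality and \eqref{eq:translate} yield
$$
\int_0^{3r}\Big(\int_x^{3r}G\Big)^2dx\le4\int_0^{3r}t^2G(t)^2dt\le16\int_0^{3r}\delta(\zeta_0+t\nu)^2G(t)^2dt.
$$
Integrating over these lines and using \eqref{eq:grad}, we get $\|f\|_{W^1(U)}\lesssim\|g\|_2\lesssim|\log\delta(z)|^{1/2}$. Hence $K_p(z)^{1/p}\gtrsim|\log\delta(z)|^{1/2}$, as before.
\end{proof}

\section{Comparison of $K_p(z)$ and $K_2(z)$ on smooth domains in $\C^2$}

In this section $\Omega\subset\C^2$ is a bounded pseudoconvex domain with $C^\infty$-boundary. By \cite{DF} there is a smooth defining function $-\rho$ such that $\phi:=-\log\rho$ is strictly psh on $\Omega$. Set $\Theta:=\ddb\phi$, and note that $\rho\asymp\delta$. We fix an integer $m\ge2$, on which all constants may depend.

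Let $\mathcal K_\varphi(\zeta,z)$ denote the reproducing kernel of the holomorphic functions in $L^2(\Omega,e^{-\varphi})$. We use H\"ormander's estimate in the following form (cf. \cite{Blo}): if $\varphi$ is psh and $v$ is a $\dbar$-closed $(0,1)$-form with $i\bar v\wedge v\le H\,\ddb\varphi$, where $H\ge0$ is locally bounded, then $\dbar u=v$ has a solution with $\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega He^{-\varphi}$.

\subsection{Local models}
We recall Catlin's coordinates \cite{Catlin}. Let $a\in\Omega$ be near $\partial\Omega$. Choose affine coordinates $(x,y)$ centered at $a$, unitary up to a dilation of $y$, in which the linear part of $\rho$ is $-\re y$. Substitutions $y\mapsto y+c_kx^k$ with bounded $c_k$, for $k=2,\dots,m$, remove the harmonic terms in $x$. We obtain a polynomial automorphism $G_a$ of $\C^2$ with constant Jacobian of modulus $\asymp1$, such that $G_a(0)=a$ and
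$$
\rho\circ G_a(x,y)=\rho(a)-\re y-\sum_{j,k\ge1,\ j+k\le m}c_{jk}x^j\bar x^k+E(x,y).
$$
Here $dE(0)=0$ and $E(x,0)=O(|x|^{m+1})$. The numbers $c_{jk}$ and the derivatives of $E$ near $0$ are bounded uniformly in $a$.

Let $\tau(a)$ be the largest number $\tau\le\rho(a)^{1/m}$ with $\sum|c_{jk}|\tau^{j+k}\le\rho(a)/4$. Then $\tau(a)\gtrsim\rho(a)^{1/2}$. We call $a$ {\it curved\/} if $\tau(a)<\rho(a)^{1/m}$. Write $Z=(x,y)$ and $\mathbb B=\{|Z|\le1\}$, and set
$$
F_a(Z):=G_a\big(\tau(a)x,\rho(a)y/4\big),\qquad Q_a:=F_a(\tfrac12\mathbb B),\qquad V(a):=\rho(a)^2\tau(a)^2.
$$
Since $\tau(a)^{m+1}/\rho(a)\le\tau(a)$, we have
\begin{equation}\label{eq:model}
\rho\circ F_a/\rho(a)=1-\tfrac14\re y-P_a(x)+O(\tau(a))\quad\text{in }C^2(\mathbb B).
\end{equation}
Here $P_a$ is a real polynomial of degree $\le m$ without harmonic terms. The sum of the moduli of its coefficients is at most $1/4$, with equality if $a$ is curved. In particular, $F_a(\mathbb B)\subset\Omega$ and $\rho\asymp\rho(a)$ there. The real Jacobian of $F_a$ is a constant $\asymp V(a)$.

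\begin{lemma}\label{lm:sigma}
For every $A>0$ there is $N_A>0$ with the following property. If $a$ is curved and $\rho(a)<1/N_A$, then there is $\sigma\in C^\infty(\mathbb B)$ with $|\sigma|\le1$ and
$$
\ddb\sigma+N_AF_a^*\Theta\ge A\,\ddb|Z|^2\quad\text{on }\mathbb B.
$$
\end{lemma}

\begin{proof}
Otherwise there are curved points $a_k\to\partial\Omega$ for which no $\sigma$ works with $k$ in place of $N_A$. Passing to a subsequence, we have $P_{a_k}\to P\ne0$. Set $r:=1-\frac14\re y-P(x)$. By \eqref{eq:model}, $F_{a_k}^*\Theta$ converges uniformly on $\mathbb B$ to
$$
\Theta_0:=r^{-1}P_{x\bar x}\,i\,dx\wedge d\bar x+r^{-2}\,i\partial r\wedge\dbar r.
$$
As $\Theta_0\ge0$ and $dx,\partial r$ form a coframe, $P_{x\bar x}\ge0$ for $|x|\le1$. Since $P$ has no harmonic terms, $P_{x\bar x}$ is a nonzero polynomial. So its zero set $S$ in the closed unit disc has area zero.

Given $M>0$, take a test function $0\le\omega\le M$ on $\C$ which equals $M$ near $S$ and is supported in a small neighborhood of $S$. Let $\sigma(x)$ be its logarithmic potential, normalized by $\sigma_{x\bar x}=\omega$. If the neighborhood is small enough, then $|\sigma|\le1$ on $\mathbb B$. For large $N$ we have
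$$
\ddb\sigma+N\Theta_0\ge M\,(i\,dx\wedge d\bar x+i\partial r\wedge\dbar r)\ge(A+1)\,\ddb|Z|^2,
$$
provided $M$ was chosen large enough. Thus $\ddb\sigma+NF_{a_k}^*\Theta\ge A\,\ddb|Z|^2$ for large $k$. Since $\Theta\ge0$, this is a contradiction once $k\ge N$.
\end{proof}

Set $D_N(z):=\rho(z)^N\mathcal K_{N\phi}(z,z)$. By Lemma \ref{lm:OT}/(1),
\begin{equation}\label{eq:DN}
D_N\gtrsim\rho^{-2}\quad\text{near }\partial\Omega.
\end{equation}

\begin{lemma}\label{lm:density}
There is $N_0$ such that for each fixed $N\ge N_0$ and all $a$ near $\partial\Omega$ we have $D_N\lesssim1/V(a)$ on $Q_a$. If $a$ is curved, then $D_N\asymp1/V(a)$ on $Q_a$.
\end{lemma}

\begin{proof}
The upper bound is the mean-value inequality in the coordinates $Z$. Let $a$ be curved and $|Z_0|\le1/2$. Fix a cut-off function $\chi$ supported in $\{|Z|\le3/4\}$, with $\chi=1$ for $|Z|\le5/8$. There is an absolute constant $C_0$ such that $\ddb(\chi\log|Z-Z_0|^4)\ge-C_0\,\ddb|Z|^2$. Take $\sigma$ and $N_0:=N_A$ from Lemma \ref{lm:sigma} with $A=C_0+9$, and put
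$$
\Lambda:=\max\{\sigma+6-8|Z|^2,0\}+\chi\log|Z-Z_0|^4.
$$
The maximum equals its first entry near ${\rm supp}\,\chi$, and $\Lambda=0$ near $\partial\mathbb B$. Transfer $\Lambda$ and $\chi$ to $\Omega$ by $F_a$ and extend them by zero. Then $N\phi+\Lambda$ is psh on $\Omega$, and its Levi form dominates $\ddb|Z|^2$ near ${\rm supp}\,\chi$. So we can solve $\dbar u=\dbar\chi$ with
$$
\int_\Omega|u|^2\rho^Ne^{-\Lambda}\lesssim\rho(a)^NV(a).
$$
The pole of $\Lambda$ forces $u(F_a(Z_0))=0$, and $\Lambda$ is bounded above by an absolute constant. The holomorphic function $\chi-u$ now gives $D_N(F_a(Z_0))\gtrsim1/V(a)$.
\end{proof}

\subsection{An off-diagonal estimate}
We measure the curvature of the boundary by the continuous function
$$
\psi:=\log\max\{1,\rho^{2+2/m}D_{N_0}\}.
$$
We have $V(a)\le\rho(a)^{2+2/m}$, with equality if $a$ is not curved. Hence Lemma \ref{lm:density} gives
\begin{equation}\label{eq:psi}
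e^\psi\asymp\rho(a)^{2+2/m}/V(a)\quad\text{on }Q_a
\end{equation}
for all $a$ near $\partial\Omega$. Since $V(a)\gtrsim\rho(a)^3$, it follows that $\psi\le\phi+O(1)$ on $\Omega$. Moreover, we can fix $b>0$ such that for all $a$ near $\partial\Omega$ the oscillations of $\psi$ and $\phi$ on $Q_a$ are at most $b$, and $a$ is curved whenever $\psi(a)>b$.

\begin{lemma}\label{lm:weight}
There is $N_1>0$ with the following property. Let $T_0$ be sufficiently large, $T>T_0$ and $\psi_T:=\min\{\psi,\phi-T_0,T-\phi\}$. Then there is $\Psi\in C^\infty(\Omega)$, equal to $b$ outside a compact subset of $\{\phi>T_0\}$, such that $\psi_T-1\le\Psi\le\psi+b+1$ and
\begin{equation}\label{eq:sub}
2i\partial\Psi\wedge\dbar\Psi\le\ddb\Psi+N_1\Theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $A:=4e^{2b+8}$ and $N_1:=N_A$. The set $S:=\{\psi_T\ge b+1\}$ is compact. If $T_0$ is large, each $a\in S$ is curved and Lemma \ref{lm:sigma} applies to it. In the coordinates $Z$ on $Q_a$, set
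$$
v:=2+A|Z|^2-\sigma\ge1,\qquad\Psi_a:=\psi_T(a)-\tfrac12\log v.
$$
Then $\Psi_a$ satisfies \eqref{eq:sub}, because
$$
\ddb\Psi_a-2i\partial\Psi_a\wedge\dbar\Psi_a=-\frac{\ddb v}{2v}\ge-N_1\Theta.
$$
The oscillation of $\psi_T$ on $Q_a$ is at most $b$. Hence $\Psi_a\le\psi_T+b$ on $Q_a$ and $\Psi_a\le\psi_T-4$ on $\partial Q_a$, while $\Psi_a(a)>\psi_T(a)-1$.

Cover $S$ by finitely many of the open sets $\{\zeta\in Q_a^\circ:\Psi_a(\zeta)>\psi_T(\zeta)-1\}$. Let $\Psi$ be the regularized maximum of the constant $b$ and the corresponding functions $\Psi_a$, each taken where it is defined. Recall that the regularized maximum $M$ is smooth, convex and nondecreasing, satisfies $\sum_j\partial_jM=1$ and $\max\le M\le\max+1$, and ignores any entry which is at most $\max-2$ (cf. \cite{Dem}, Chapter I, (5.18)).

At each point of $\Omega$, some entry defined near that point is at least $\psi_T-1$. Thus $\Psi_a$ is ignored near $\partial Q_a$, and $\Psi$ is smooth and has the stated bounds. It equals $b$ outside the chosen sets $Q_a$, which lie in $\{\psi_T\ge1\}$. Finally, \eqref{eq:sub} passes from the entries to $\Psi$ by convexity of $M$ and the Cauchy-Schwarz inequality.
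\end{proof}

The point of the next estimate is that $\tau(\zeta)$ does not appear in it.

\begin{proposition}\label{prop:off}
Let $\varphi$ be a smooth psh function on $\Omega$ such that $e^{-\varphi}\asymp\rho^N$, and $\ddb\varphi\ge N_1\Theta$ near $\partial\Omega$. For $z$ near $\partial\Omega$ and all $\zeta\in\Omega$ we have
$$
|\mathcal K_\varphi(\zeta,z)|\lesssim\frac1{\rho(z)^NV(z)}\left(\frac{\rho(z)}{\rho(\zeta)}\right)^{\frac N2+1+\frac1m}.
$$
\end{proposition}

\begin{proof}
We follow the method of \cite{BC} (see also \cite{Chen}). Fix $T_0$ so large that $\ddb\varphi\ge N_1\Theta$ on $\{\phi>T_0\}$, and take $\Psi$ from Lemma \ref{lm:weight}. Then $2i\partial\Psi\wedge\dbar\Psi\le\ddb(\varphi+\Psi)$ on $\Omega$.

Let $f:=\mathcal K_\varphi(\cdot,z)$. In $L^2(\Omega,e^{-\varphi-\Psi})$, the function $e^\Psi f$ represents evaluation of holomorphic functions at $z$. So $u:=e^\Psi f-\mathcal K_{\varphi+\Psi}(\cdot,z)$ is orthogonal to them, i.e., $u$ is the minimal solution of $\dbar u=e^\Psi f\,\dbar\Psi$. H\"ormander's estimate gives
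$$
\int_\Omega|f|^2e^{\Psi-\varphi}=\mathcal K_{\varphi+\Psi}(z,z)+\int_\Omega|u|^2e^{-\varphi-\Psi}\le\mathcal K_{\varphi+\Psi}(z,z)+\frac12\int_\Omega|f|^2e^{\Psi-\varphi}.
$$
These integrals are finite since $\Psi$ is bounded. By the mean-value inequality on $Q_z$ we have $\mathcal K_{\varphi+\Psi}(z,z)\lesssim e^{\psi(z)}\rho(z)^{-N}/V(z)$, uniformly in $T$. As $T\to\infty$, $\psi_T$ increases to $\min\{\psi,\phi-T_0\}\ge\psi-O(1)$. In view of \eqref{eq:psi} we obtain
$$
\int_\Omega|f|^2e^\psi\rho^N\lesssim\rho(z)^{2+2/m-N}V(z)^{-2}.
$$
On the other hand, \eqref{eq:psi} and the mean-value inequality on $Q_\zeta$ give
$$
|f(\zeta)|^2\lesssim\rho(\zeta)^{-N-2-2/m}\int_\Omega|f|^2e^\psi\rho^N
$$
for $\zeta$ near $\partial\Omega$, and this is obvious on compact subsets of $\Omega$. Combining the two inequalities finishes the proof.
\end{proof}

\subsection{Estimates up to the boundary}
We recall Kohn's theorem.

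\begin{theorem}[cf. \cite{Kohn}; see also \cite{Str}, Chapter 5]\label{th:Kohn}
Let $D$ be a bounded pseudoconvex domain with $C^\infty$-boundary and $k\in\mathbb Z^+$. For large $t$, the Bergman projection of $L^2(D,e^{-t|\cdot|^2})$ is bounded on $W^k(D)$.
\end{theorem}

\begin{proposition}\label{prop:almost}
For each $z$ near $\partial\Omega$ there is $g\in A^\infty(\Omega)$ with
$$
g(z)\gtrsim\rho(z)^{2/m},\qquad\|g\|_\infty\lesssim\rho(z)^{-1/m},\qquad\|g\|_2^2\lesssim\rho(z)^{-1/m}V(z).
$$
\end{proposition}

\begin{proof}
Fix an integer $N>\max\{N_0,N_1\}$, and set $\eta:=\frac1{m(N+4)}$ and $s:=(N+9)/\eta\in\mathbb Z^+$. As in the Forelli-Rudin construction (cf. \cite{Lig}), consider the smoothly bounded pseudoconvex domain
$$
D:=\{(\zeta,\xi)\in\Omega\times\C^N:|\xi|^2<\rho(\zeta)\}.
$$
Take $t>0$ from Theorem \ref{th:Kohn} with $k=s+N+3$, and define $\varphi$ by
$$
e^{-\varphi(\zeta)}:=\int_{\{\xi:\,|\xi|^2<\rho(\zeta)\}}e^{-t|\zeta|^2-t|\xi|^2}.
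$$
Then $e^{-\varphi}/\rho^N$ is smooth and positive on $\overline\Omega$. Moreover, $\varphi=t|\zeta|^2+h(\phi)$, where
$$
e^{-h(x)}=c_N\int_x^\infty\exp(-Nv-te^{-v})\,dv.
$$
The integrand is log-concave, so $h$ is convex. It is also increasing, and $h'(x)\to N$ as $x\to\infty$. Hence Proposition \ref{prop:off} applies to $\varphi$.

Set $g:=\rho(z)^NV(z)\,\mathcal K_\varphi(\cdot,z)$. We have $g(z)\asymp V(z)D_N(z)\gtrsim\rho(z)^{2/m}$, by Lemma \ref{lm:density} if $z$ is curved and by \eqref{eq:DN} otherwise. Lemma \ref{lm:density} also gives $\int_\Omega|g|^2\rho^N\lesssim\rho(z)^NV(z)$. With $d:=\rho(z)^{1+\eta}$, this and Proposition \ref{prop:off} yield
\begin{equation}\label{eq:inner}
\sup_{\{\delta\ge d\}}|g|\lesssim\rho(z)^{-1/m},\qquad\int_{\{\delta\ge d\}}|g|^2\lesssim\rho(z)^{-1/m}V(z).
\end{equation}

It remains to treat the strip $\{\delta<d\}$. Let $\chi_z$ be a standard radial mollifier of integral one, supported in $B(z,\delta(z)/2)$. Regard $e^\varphi\chi_z$ and $\mathcal K_\varphi(\cdot,z)$ as functions on $D$ independent of $\xi$. Integrating first in $\xi$, we see that both represent evaluation at $(z,0)$ of holomorphic functions in $L^2(D,e^{-t|\cdot|^2})$. So the second function is the Bergman projection of the first. By Sobolev's lemma and Theorem \ref{th:Kohn},
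$$
\|\mathcal K_\varphi(\cdot,z)\|_{C^s(\overline\Omega)}\lesssim\|e^\varphi\chi_z\|_{W^k(D)}\lesssim\rho(z)^{-N-4-k}.
$$
Therefore $\|g\|_{C^s(\overline\Omega)}\lesssim\rho(z)^{-s-N-7}$, that is, $d^s\|g\|_{C^s(\overline\Omega)}\lesssim\rho(z)^2$. If $\delta(\zeta)<d$, the $s$-th finite difference of $g$ with step $d\nu_\zeta$ gives
$$
|g(\zeta)|\lesssim\sum_{j=1}^s|g(\zeta+jd\nu_\zeta)|+\rho(z)^2.
$$
The maps $\zeta\mapsto\zeta+jd\nu_\zeta$ send $\{\delta<d\}$ injectively into $\{\delta\ge d\}$, with Jacobians $\asymp1$. Since $\rho(z)^4\lesssim V(z)$, both estimates in \eqref{eq:inner} extend to all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C2}]
For $p\ge2$ we have $\|g\|_p^p\le\|g\|_\infty^{p-2}\|g\|_2^2$. Proposition \ref{prop:almost} and the mean-value inequality on $Q_z$ thus give
$$
\rho(z)^{3p/m}/V(z)\lesssim K_p(z)\lesssim1/V(z)
$$
near $\partial\Omega$. Comparing this with the case $p=2$ and taking $m\ge3p/\varepsilon$, we get the theorem near $\partial\Omega$. On compact sets it is trivial.
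\end{proof}

\section{Hartogs domains and incompleteness of the Carath\'eodory metric}

\subsection{A criterion}
From now on we write points of $\C^n$ as $(z,w)\in\C^{n-1}\times\C$, and $B$ is the closed unit ball in $\C^{n-1}$. By a {\it Hartogs domain with potential\/} $\varphi$ we mean a bounded pseudoconvex complete Hartogs domain $\Omega$ with $C^2$-boundary which is given by $|w|<e^{-\varphi(z)}$ over a neighborhood of $B$, where $\varphi$ is $C^2$ and $\varphi(0)=0$. Note that $\delta(\zeta_r)\asymp1-r$.

We shall use one of the two sequences
$$
k_j=2^j\qquad\text{or}\qquad k_j=\lceil e^{\sqrt j}\,\rceil.
$$
The index $j$ always runs over the integers $j\ge j_0$, where $j_0$ is sufficiently large, and implicit constants do not depend on $j$. In both cases $k_j<k_{j+1}\le2k_j$, $k_{j+1}\lesssim j(k_{j+1}-k_j)$ and $j=k_j^{o(1)}$.

Let $\mathcal P_j$ be the set of functions
$$
f(z,w)=\sum_{k_{j-1}\le k\le k_{j+1}}g_k(z)w^k,
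$$
with $g_k$ holomorphic near $B$, such that $|f|\le1$ for $z\in B$ and $|w|\le e^{-\varphi(z)}$. The Schwarz lemma at $w=0$ and at $w=\infty$ shows that for $f\in\mathcal P_j$, $z\in B$ and $u\in\mathbb R$,
\begin{equation}\label{eq:band}
|w|\le e^{u-\varphi(z)}\ \Longrightarrow\ |f(z,w)|\le\max\{e^{k_{j-1}u},e^{k_{j+1}u}\}.
\end{equation}
Our task will be to find potentials for which the numbers
$$
\mu_j:=\sup\{|f(0,w)|:f\in\mathcal P_j,\ |w|\le1\}
$$
are small.

\begin{proposition}\label{prop:criterion}
Let $\Omega$ be a Hartogs domain with potential $\varphi$.
\begin{enumerate}
\item[$(1)$] Suppose $\mu_j\le k_j^{-\gamma+o(1)}$ for some $\gamma>0$. If $\gamma p>n+1$, then $K_p$ is bounded on the radius $\{\zeta_r\}$, and this radius has finite $B_p$-length. If $\gamma p\le n+1$, then $K_p(\zeta_r)\lesssim(1-r)^{-(n+1-\gamma p)-\varepsilon}$ for every $\varepsilon>0$.
\item[$(2)$] If $\sum_jj\mu_j<\infty$, then the radius $\{\zeta_r\}$ has finite Carath\'eodory length.
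\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a\ge0$ and let $f=\sum_kg_k(z)w^k\in\mathcal O(\Omega)$ satisfy $|f|\le\delta^{-a}$. Let $V_jf$ be the de la Vall\'ee Poussin mean of this series whose multiplier is $1$ for $k\le k_j$, $0$ for $k\ge k_{j+1}$, and linear in between. It is a combination of two Fej\'er means, and its sup-norm on any circle $|w|={\rm const}$ is at most $(k_{j+1}+k_j)/(k_{j+1}-k_j)\lesssim j$ times that of $f$.

Put $f_j:=V_jf-V_{j-1}f$. For $z\in B$ and $|w|=e^{-\varphi(z)-1/k_{j+1}}$ we have $\delta\gtrsim1/k_j$, so that $|f_j|\lesssim jk_j^a$. As $f_j$ has degree at most $k_{j+1}$ in $w$, the same holds for $|w|\le e^{-\varphi(z)}$. Hence $|f_j(0,w)|\lesssim j\mu_jk_j^a$ for $|w|\le1$. Now $f=V_{j_0}f+\sum_{j>j_0}f_j$. Bernstein's inequality and the Schwarz lemma give
\begin{eqnarray}
|f(\zeta_r)|&\lesssim&1+\sum_jj\mu_jk_j^a\,r^{k_{j-1}},\label{eq:value}\\
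|\partial_wf(\zeta_r)|&\lesssim&1+\sum_jj\mu_jk_j^{a+1}\,r^{k_{j-1}-1}.\label{eq:derivative}
\end{eqnarray}
The integral over $[0,1)$ of the right side of \eqref{eq:derivative} is $\lesssim1+\sum_jj\mu_jk_j^a$. Taking $a=0$ we get (2).

By \eqref{eq:mean}, the estimates apply with $a=(n+1)/p$ to the unit ball of $A^p(\Omega)$. Assertion (1) follows, since $K_p\ge|\Omega|^{-1}$, $\sum_jk_j^{-\varepsilon}<\infty$, and $k^cr^k\lesssim(1-r)^{-c}$ for fixed $c>0$.
\end{proof}

To estimate $\mu_j$ we use the following simple fact.

\begin{lemma}\label{lm:roots}
Let $N\in\mathbb Z^+$ and $R>1$. If $g$ is continuous on the disc $\{|y|^N\le R\}$ and holomorphic inside, then
$$
|g(0)|\le\max_{y^N=1}|g(y)|+\frac2R\max_{|y|^N=R}|g(y)|.
$$
\end{lemma}

\begin{proof}
Write $\frac1N\sum_{\omega^N=1}g(\omega y)=G(y^N)$, and estimate $G(1)-G(0)$ by the Schwarz lemma.
\end{proof}

Fix a smooth subharmonic function $\ell$ on $\C$ with $\ell(y)=\log|y|$ for $|y|\ge1$. For $N\in\mathbb Z^+$ and $0<\varepsilon\le1/2$, set
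$$
\lambda_{N,\varepsilon}(y):=\ell\big((1-y^N)/\varepsilon\big)+\log\varepsilon.
$$
This function is smooth and subharmonic, and it satisfies
\begin{equation}\label{eq:lambda}
\begin{array}{ll}
\lambda_{N,\varepsilon}(y)=\re\log(1-y^N)&\text{if }|y|^N\le1/2,\\[2pt]
\lambda_{N,\varepsilon}(y)\le\log\varepsilon&\text{if }y^N=1,\\[2pt]
\lambda_{N,\varepsilon}(y)\le\log2+N\log^+|y|\quad&\text{for all }y,\\[2pt]
|\nabla^k\lambda_{N,\varepsilon}(y)|\le C_k(N/\varepsilon)^k&\text{for all }y\text{ and }k\ge1.
\end{array}
\end{equation}
The last line follows from the chain rule if $|y|^N\le2$, and from the formula $\lambda_{N,\varepsilon}=N\log|y|+\re\log(1-y^{-N})$ otherwise.

\subsection{Examples in $\C^2$}

\begin{proof}[Proof of Theorem \ref{th:Car} and of Theorem \ref{th:fail} for $n=2$]
Let $\Lambda_j:=j/(10l)$ if $l$ is finite, and $\Lambda_j:=\sqrt j$ if $l=\infty$. Set
$$
k_j:=2^j,\qquad\beta_j:=2^{-j-5},\qquad N_j:=\lceil j\Lambda_j\rceil,\qquad\varepsilon_j:=e^{-5\Lambda_j},
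$$
$$
\varphi_j(z):=\beta_j\lambda_{N_j,\varepsilon_j}(jz),\qquad\varphi_*:=\sum_{j\ge j_0}\varphi_j.
$$
We have $\varphi_j(0)=0$ and $|\nabla^k\varphi_j|\le C_k2^{-j}(jN_je^{5\Lambda_j})^k$. This is summable for every integer $1\le k\le l$. So $\varphi_*$ is a subharmonic function of class $C^l$ on $\C$. The function $\theta(z):=|z|^2e^{-1/|z|^2}$ is smooth, and it is strictly subharmonic with nonzero gradient for $z\ne0$. Define
$$
\Omega:=\{(z,w)\in\C^2:|w|^2e^{2\varphi_*(z)}+\theta(z)<1\}.
$$
The defining function is psh, is strictly psh for $z\ne0$, and has nonzero gradient on $\partial\Omega$. Thus $\Omega$ is a Hartogs domain with $C^l$-boundary and potential $\varphi=\varphi_*-\frac12\log(1-\theta)$. It is strictly pseudoconvex off the circle $\{z=0,|w|=1\}$.

We estimate $\mu_j$ for large $j$ on the disc $\Delta_j:=\{|z|\le1/(j-\frac12)\}$. For $j_0\le i<j$ and $z\in\Delta_j$ we have
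$$
|iz|^{N_i}\le\Big(1-\frac1{2i+1}\Big)^{N_i}\le e^{-\Lambda_i/3}\le\frac12.
$$
Hence $\sum_{i<j}\varphi_i=\re H$ on $\Delta_j$, where $H$ is holomorphic and $H(0)=0$. Put $u:=\varphi-\re H$. Since $\theta=o(\beta_j)$ on $\Delta_j$ and $\sum_{d\ge0}2^{-d}(d+\frac12)=3$, we infer from \eqref{eq:lambda} that on $\Delta_j$
$$
u\le o(\beta_j)+\beta_j\sum_{d\ge0}2^{-d}\Big(\log2+N_{j+d}\,\frac{d+\frac12}{j-\frac12}\Big)=(3+o(1))\beta_j\Lambda_j\le4\beta_j\Lambda_j.
$$
At the points where $(jz)^{N_j}=1$ we have $\varphi_j\le-5\beta_j\Lambda_j$, and therefore $u\le-\beta_j\Lambda_j$.

Let $f\in\mathcal P_j$, $|w|\le1$ and $g(z):=f(z,we^{-H(z)})$. Since $|we^{-H}|\le e^{u-\varphi}$, \eqref{eq:band} shows that $|g|\le e^{\Lambda_j/4}$ on $\Delta_j$, and $|g|\le e^{-\Lambda_j/64}$ where $(jz)^{N_j}=1$. Apply Lemma \ref{lm:roots} with $y=jz$ and $R=(1-\frac1{2j})^{-N_j}\ge e^{\Lambda_j/2}$. We obtain
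$$
\mu_j\le e^{-\Lambda_j/64}+2e^{-\Lambda_j/4}.
$$
If $l$ is finite, Proposition \ref{prop:criterion}/(1) applies with some $\gamma>0$. If $l=\infty$, then $\sum_jj\mu_j<\infty$ and Proposition \ref{prop:criterion}/(2) applies. The Carath\'eodory distance is dominated by Carath\'eodory length, so $\{\zeta_{1-1/k}\}_k$ is a Cauchy sequence with no limit in $\Omega$.
\end{proof}

\section{Failure of exhaustion in higher dimensions}

Throughout this section $n\ge3$. There is now enough room to treat each $\mathcal P_j$ along its own complex line, so that different values of $j$ do not interfere.

\subsection{The general construction}
Set $s_j:=j^{-5}$ and $v_j:=(\cos\frac1j,\sin\frac1j,0,\dots,0)\in\C^{n-1}$. When $j$ is fixed we write $s=s_j$, and we use unitary coordinates $x_1,\dots,x_{n-1}$ with $x_1=\langle z,v_j\rangle$. Define
$$
B_j:=\{|z|\le1+s\},\qquad\Sigma_j:=B\cap\C v_j,\qquad T_j:=\{z\in B:|x_1|\ge1-9s\}.
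$$
The complex line spanned by a point of $T_j$ makes an angle $O(j^{-5/2})$ with $\C v_j$. For $i\ne j$, the angle between $\C v_i$ and $\C v_j$ is $|\frac1i-\frac1j|\ge\frac12\min\{i,j\}^{-2}$. Since $j_0$ is large, it follows that
\begin{equation}\label{eq:disjoint}
T_i\cap(\Sigma_j\cup T_j)=\emptyset,\qquad i\ne j.
\end{equation}

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[\frac32,\infty)$. Fix also a smooth convex function $\kappa\ge0$ which vanishes exactly on $(-\infty,0]$ and has $\kappa'=1$ on $[1,\infty)$.

\begin{lemma}\label{lm:glue}
Let $2\le l\le\infty$, and let $\varphi_j$ be smooth psh functions on $B_j$ with $\varphi_j(0)=0$. Suppose that $\sum_jj^A\|\varphi_j\|_{C^k(B_j)}<\infty$ for all $A>0$ and all integers $k\le l$. Then there is a Hartogs domain with $C^l$-boundary whose potential equals $\sum_j\varphi_j$ on $B$.
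\end{lemma}

\begin{proof}
Set $t_j:=(|z|^2-1)/s_j$ and
$$
\widetilde\varphi_j:=\chi(t_j)\varphi_j+Cs_j^{-1}\|\varphi_j\|_{C^1(B_j)}\,\kappa(t_j).
$$
This is a smooth function on $\C^{n-1}$ which equals $\varphi_j$ on $B$. Where $1\le t_j\le\frac32$, the negative part of the Levi form of $\chi(t_j)\varphi_j$ is $O(s_j^{-2}\|\varphi_j\|_{C^1(B_j)})$, while $\ddb\kappa(t_j)\ge s_j^{-1}\ddb|z|^2$. So $\widetilde\varphi_j$ is psh for a large constant $C$ independent of $j$. By hypothesis $\varphi:=\sum_j\widetilde\varphi_j$ is of class $C^l$. The domain $\{|w|^2e^{2\varphi(z)}+\kappa(|z|^2-4)<1\}$ has the required properties.
\end{proof}

\subsection{The sharp example}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $k_j:=\lceil e^{\sqrt j}\,\rceil$. For fixed $j$ we set
$$
\beta:=\frac{1-1/j}{k_{j+1}},\qquad\varepsilon:=k_j^{-1/2}e^{j^{1/4}},\qquad N:=j^2,\qquad L:=\lceil s^{-1}\log(2/s)\rceil,
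$$
$$
y_1:=\Big(\frac{x_1}{1-2s}\Big)^L,\qquad y_q:=\frac{y_1x_q}s\quad(2\le q\le n-1),\qquad\varphi_j:=\beta\sum_{q=1}^{n-1}\lambda_{N,\varepsilon}(y_q).
$$
On $B_j$ we have $|y_1|\le(1+4s)^L\lesssim s^{-4}$. Hence the $C^2(B_j)$-norms of the $y_q$ are at most $j^C$ for some constant $C$. By \eqref{eq:lambda}, after enlarging $C$,
$$
\|\varphi_j\|_{C^2(B_j)}\le j^C\beta\varepsilon^{-2}\le j^Ce^{-2j^{1/4}}.
$$
Let $\Omega$ be the domain with $C^2$-boundary given by Lemma \ref{lm:glue}, and $\varphi$ its potential.

On $B\setminus T_j$ we have $|y_1|\le(1-s)^L\le s/2$, so that all $|y_q|\le1/2$. There $\varphi_j=\re H_j$, where $H_j:=\beta\sum_q\log(1-y_q^N)$ is holomorphic, $H_j(0)=0$ and $|H_j|\lesssim1/k_j$. By \eqref{eq:disjoint},
$$
\varphi=\varphi_j+\re H\quad\text{on }\Sigma_j\cup T_j,\qquad H:=\sum_{i\ne j}H_i,
$$
and the series converges uniformly on this set.

Let $f\in\mathcal P_j$, $|w|\le1$ and $g(z):=f(z,we^{-H(z)})$. Put $\alpha:=k_{j-1}\beta=1-o(1)$ and $\alpha':=k_{j+1}\beta=1-1/j$. By \eqref{eq:band},
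$$
|g|\le\prod_{q=1}^{n-1}W(y_q)\quad\text{on }\Sigma_j\cup T_j,\qquad W:=\max\{e^{\alpha\lambda_{N,\varepsilon}},e^{\alpha'\lambda_{N,\varepsilon}}\}.
$$
With $R:=2^N$, \eqref{eq:lambda} gives
$$
\omega:=\max_{y^N=1}W+\frac2R\max_{|y|=2}W\le\varepsilon^\alpha+\frac2R(2R)^{\alpha'}\le\varepsilon^\alpha+4\cdot2^{-j}=k_j^{-1/2+o(1)}.
$$
If $1\le|y_1|\le2$ and $|y_q|\le2$ for $q\ge2$, then $1-2s\le|x_1|\le1-s$ and $|x_q|\le2s$. All such points lie in $T_j$. We may therefore fix $x_1$ with $1\le|y_1|\le2$ and apply Lemma \ref{lm:roots} successively in the variables $y_2,\dots,y_{n-1}$. This yields
$$
|g(x_1,0,\dots,0)|\le W(y_1)\,\omega^{n-2}.
$$
Apply the lemma once more on $\Sigma_j$, in the variable $x_1/(1-2s)$, with exponent $LN$ and the same $R$. We get $|f(0,w)|=|g(0)|\le\omega^{n-1}$, that is,
$$
\mu_j\le k_j^{-\frac{n-1}2+o(1)}.
$$
Assertions (1) and (2) follow from Proposition \ref{prop:criterion}/(1) with $\gamma=(n-1)/2$. The last assertion then follows from Theorem \ref{th:lower} and, for $p<2$, from \cite{NZZ}.
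\end{proof}

\subsection{An example with smooth boundary}
The next lemma replaces the logarithmic masses by a polynomial. Its elementary proof is given in the Appendix.

\begin{lemma}\label{lm:triangle}
There exist a real psh polynomial $\Phi(X,Y)$ on $\C^2$ and a holomorphic polynomial $q(X)$ with $q(0)=0$ and $q(1)=1$, such that
$$
\Phi(X,0)=\Phi(0,Y)=0,\qquad\Phi(X,1-X)=\im q(X).
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:fail} for $n\ge3$]
It suffices to treat $l=\infty$. Let $D$ be the degree of $\Phi$, $L:=D+1$ and $\gamma:=1/(2D(10L+2))$. Take $k_j:=2^j$. For fixed $j$ we set
$$
\beta:=2^{-j},\qquad R:=2^{\gamma j},\qquad N:=\lceil2s^{-1}\log R\rceil,
$$
$$
h:=\Big(\frac{x_1}{1-2s}\Big)^N,\qquad X:=R(1-h),\qquad Y:=Rh^Lx_2/s.
$$
Then
\begin{equation}\label{eq:h}
|h|\le R^{-2}\ \text{ if }|x_1|\le1-3s,\qquad|h|\ge R\ \text{ if }|x_1|\ge1-s.
\end{equation}

We first construct the domain. For $|z|\le1+2s$ we have $|h|\le(1+5s)^N\le2R^{10}$, and hence $|X|,|Y|\le R^{10L+2}$. Each monomial of $\Phi(X,Y)$ is the product of a holomorphic and an antiholomorphic function of $z$. Cauchy's estimates give
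\begin{equation}\label{eq:Ck}
\|\Phi(X,Y)\|_{C^k(B_j)}\le C_ks^{-k}R^{D(10L+2)}=C_kj^{5k}2^{j/2}.
\end{equation}
If in addition $|x_1|\le1-3s$, then $|X|\le2R$ and $|Y|\le R^{2-2L}=R^{-2D}$. Since every monomial of $\Phi$ contains $Y$ or $\bar Y$, we get in the same way
\begin{equation}\label{eq:small}
\|\Phi(X,Y)\|_{C^2(B_j\cap\{|x_1|\le1-4s\})}\lesssim s^{-2}R^{-1}.
\end{equation}
Put $t:=(|x_1|^2-1)/s+|z|^2$ and
$$
\varphi_j:=\beta\left\{\chi(-t-8)\,\Phi(X,Y)+\kappa(t+11)\right\}.
$$
If $|x_1|\ge1-4s$, then $t\ge-8$ and the cut-off equals $1$. The cut-off varies only where $-\frac{19}2\le t\le-9$. On this part of $B_j$, the first term in the braces has $C^2$-norm $o(1)$ by \eqref{eq:small}, while $\ddb\kappa(t+11)\ge\ddb|z|^2$. So $\varphi_j$ is psh on $B_j$. On $B\setminus T_j$ we have $t<-11$, so that $\varphi_j=0$. By \eqref{eq:Ck}, Lemma \ref{lm:glue} applies with $l=\infty$. By \eqref{eq:disjoint}, the potential of the resulting domain equals $\varphi_j$ on $\Sigma_j\cup T_j$. Note also that $0\le\kappa(t+11)\le12$ on $B$.

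Now let $f\in\mathcal P_j$, and let $z^0\in\Sigma_j$ be one of the $N$ points where $h=1$. For $|X|,|Y|\le R/2$ define a point $z(X,Y)$ by
$$
x_1=x_1(z^0)\,(1-X/R)^{1/N},\qquad x_2=\frac{sY}{R(1-X/R)^L},
$$
the other coordinates being zero. At this point the functions $X,Y$ take the prescribed values. We have $1-3s<|x_1|<1-s$ by \eqref{eq:h}, and $|x_2|\le2^Ls$. Hence $z(X,Y)\in T_j$, and the cut-off equals $1$ there. Set $G(X,Y,w):=f(z(X,Y),w)$. By \eqref{eq:band},
$$
|G(X,Y,w)|\le e^{24}\qquad\text{if }|w|\le e^{-\beta\Phi(X,Y)}.
$$
It follows from Lemma \ref{lm:triangle} that for $|w|\le1$ the three holomorphic functions
$$
\xi\mapsto G(0,\xi,w),\qquad\xi\mapsto G\big(\xi,1-\xi,we^{i\beta q(\xi)}\big),\qquad\xi\mapsto G(\xi,0,we^{i\beta})
$$
are bounded by $e^{24}$ for $|\xi|\le R/3$. By the Schwarz lemma, the values of each of them at $0$ and at $1$ differ by $O(1/R)$. Thus consecutive terms in the list
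$$
G(0,0,w),\qquad G(0,1,w),\qquad G(1,0,we^{i\beta}),\qquad G(0,0,we^{i\beta})
$$
differ by $O(1/R)$. In other words, the polynomial $P:=f(z^0,\cdot)$ satisfies
$$
|P(we^{i\beta})-P(w)|\lesssim1/R,\qquad|w|\le1.
$$
Only powers $w^k$ with $\frac12\le\beta k\le2$ occur in $P$. Fix a smooth $2\pi$-periodic function $\sum_\nu c_\nu e^{i\nu x}$ which equals $(e^{ix}-1)^{-1}$ on $[\frac12,2]$. Then
$$
P(w)=\sum_{\nu\in\mathbb Z}c_\nu\left\{P\big(we^{i(\nu+1)\beta}\big)-P\big(we^{i\nu\beta}\big)\right\}.
$$
As $\sum|c_\nu|<\infty$, we conclude that $|f(z^0,w)|\lesssim1/R$ for $|w|\le1$.

Finally, $Y=0$ on $\Sigma_j$, so that $|f(\cdot,w)|\le e^{24}$ on $\Sigma_j$ for $|w|\le1$. By \eqref{eq:h} we can apply Lemma \ref{lm:roots} on $\Sigma_j$ with $y=x_1/(1-2s)$. This gives $\mu_j\lesssim1/R=k_j^{-\gamma}$, and Proposition \ref{prop:criterion}/(1) completes the proof.
\end{proof}

\begin{problem}
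Given $p>2$, is there a bounded pseudoconvex domain with $C^\infty$-boundary, in some dimension, on which $K_p$ is not an exhaustion function?
\end{problem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lm:triangle}]
Set $Z:=1-X-Y$ and $S:=1+|X|^2+|Y|^2$. Expanding $1=(X+Y+Z)^{15}$, we can write $1=q_1+q_2+q_3$ with polynomials of degree at most $15$ which are divisible by $X^5$, $Y^5$ and $Z^5$ respectively. Put $\Phi_0:=\im(q_1\bar q_2)$. This polynomial vanishes on $\{XY=0\}$. On $\{Z=0\}$ we have $q_2=1-q_1$, so that $\Phi_0=\im q_1$. The polynomial $q(X):=q_1(X,1-X)$ satisfies $q(0)=0$ and $q(1)=1$.

Let $V$ be a unit $(1,0)$-vector. Since $Vq_1+Vq_2+Vq_3=0$, the Levi form of $\Phi_0$ in the direction $V$ equals
$$
\im(Vq_1\overline{Vq_2})=\im(Vq_2\overline{Vq_3})=\im(Vq_3\overline{Vq_1}).
$$
Its modulus is therefore
$$
\lesssim S^{12}\min\{|X|,|Y|,|Z|\}^4\lesssim S^{12}|XYZ|^2,
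$$
where we used $\max\{|X|,|Y|,|Z|\}\ge1/3$. On the other hand, the Levi form of $\log S$ in the direction $V$ is at least $S^{-2}$. Hence that of $|XYZ|^2S^{14}$ is at least $|XYZ|^2S^{12}$. For a large constant $C$, the polynomial
$$
\Phi:=\Phi_0+C|XYZ|^2S^{14}
$$
is psh, and it agrees with $\Phi_0$ on the three lines.
\end{proof}

\end{document}
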